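\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{An Answer To Wallstrom's Criticism From No-Signalling\\ In Many-Particle Stochastic Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zitterbewegung stochastic mechanics answers Wallstrom's criticism by giving each particle an ether-driven oscillation, whose phase is to account for the quantization of circulation. We show that in the many-particle theory quantization follows instead from the impossibility of signalling. We assume that potentials can be chosen freely, that the Nelson-Yasue equations govern node-free flows in traps, and that position measurements act by conditioning. Nothing is assumed about the regularity of nodes or the dynamics at them. We prove that if even one state with non-quantized circulation can be prepared, then there is an experiment on three non-interacting particles in which the time of detection of one changes the joint statistics of the other two by more than $0.03$ in total variation. This bound does not depend on how close the circulation is to a multiple of $h$. The quantization condition therefore holds in every non-signalling theory of this kind, for any number of particles and any nodal set, and the Schr\"odinger equation follows when the nodes do not disconnect configuration space. We then discuss the hypotheses and compare the result with other answers.
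\end{abstract}

\tableofcontents

\section{Introduction}

Nelson-Yasue stochastic mechanics (NYSM) \cite{Nelson,Yasue} leads to the Hamilton-Jacobi-Madelung (HJM) equations for a density $\rho$ and a locally defined phase $S$. These combine into the Schr\"odinger equation for a single-valued wave function only if
\begin{equation}\label{quant}
\sum_{i=1}^{N}\oint_{L}\nabla_{i}S\cdot d\mathbf{q}_{i}\in h\Z
\end{equation}
for every loop $L$ that avoids the nodes \cite{Takabayasi}. Wallstrom's criticism \cite{Wallstrom} is that NYSM gives no reason for (\ref{quant}). A single-valued $S$ excludes states with angular momentum, while a multi-valued $S$ admits a continuum of circulations. Derakhshani's zitterbewegung stochastic mechanics (ZSM) \cite{ZSM1,ZSM2} supplies a reason by adding hypotheses about an oscillating ether, and by requiring the joint phase of the oscillations it drives to be a well-defined function of the configuration.

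Here we derive (\ref{quant}) without such hypotheses, from the requirement that non-interacting particles cannot be used to signal. A non-quantized circulation can be moved into a plane of configuration space spanned by coordinates of two different particles. One can then arrange that particles 1 and 2 violate a Bell inequality almost maximally if particle 3 is detected first, while particle 3 reveals the position of particle 1 if it is detected last. The monogamy of Bell correlations makes these two facts incompatible with no-signalling. Both are computed from flows that never have a node and have a single-valued $S$, so the argument does not presuppose the disputed part of the theory.

Section 2 sets out the hypotheses and states the result. Section 3 shows how circulation can be transported between particles. Section 4 constructs node-free flows in double wells, for one particle and for two. Section 5 proves the theorem and recovers the Schr\"odinger equation. Section 6 discusses the hypotheses, and section 7 compares the result with earlier work. Two technical proofs are given in the appendices.

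\section{Nelson-Yasue Stochastic Mechanics Without the Quantization Condition}

\subsection{States and regular flows}

We use mass-weighted coordinates $q\in\R^{n}$, $n=3N$, and units in which $\hbar=1$, so that $h=2\pi$. We identify vector fields with one-forms and write $p$ for the canonical momentum field, locally equal to $\nabla S$. The particles of NYSM diffuse with forward drift $p-\mathbf{A}+\nabla\rho/2\rho$, and Yasue's variational principle gives the HJM equations \cite[section 2]{ZSM2}
\begin{equation}\label{HJM}
\partial_{t}\rho+\nabla\cdot[\rho(p-\mathbf{A})]=0,\qquad
\partial_{t}p+\nabla E=0,\qquad
E=\frac{|p-\mathbf{A}|^{2}}{2}+V-\frac{\nabla^{2}\sqrt{\rho}}{2\sqrt{\rho}}.
\end{equation}
Here $V$ contains the external and interaction potentials, and $\mathbf{A}$ collects the external vector potentials. Since $p$ is curl-free, the second equation says that the space-time form $\Theta=p-E\,dt$ is closed. If $S$ is a local primitive of $\Theta$, then (\ref{HJM}) is equivalent to
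\begin{equation}\label{SE}
i\partial_{t}\psi=\tfrac{1}{2}(-i\nabla-\mathbf{A})^{2}\psi+V\psi,\qquad\psi=\sqrt{\rho}\,e^{iS}.
\end{equation}
Our experiments use $\mathbf{A}=0$, which we assume until section 5.4. Switching off a vector potential suddenly leaves $\rho$ and $p$ unchanged.

A \emph{state} consists of an open set $\Omega\subset\R^{n}$, a probability density $\rho$ that is smooth and positive on $\Omega$ and zero elsewhere, and a smooth closed one-form $p$ on $\Omega$. No condition is placed on the boundary of $\Omega$, or on how $\rho$ and $p$ behave near it. Nodes and Coulomb singularities are simply left out of $\Omega$. The \emph{circulation} along a loop $L\subset\Omega$ is $\Gamma=\oint_{L}p$.

A \emph{trap} is a family of bounded open sets $D_{t}$, $0\le t\le T$, obtained from $D_{0}$ by a smooth isotopy, together with a real potential $V$ that is smooth for $q\in D_{t}$ and infinite outside. A \emph{regular flow} in the trap is a smooth solution of (\ref{HJM}) that is positive throughout $D_{t}$, such that $\sqrt{\rho}\,p$ is bounded and $\sqrt{\rho}$, extended by zero, is Lipschitz in $(q,t)$. Regular flows are the unproblematic part of NYSM. They have no nodes, and by Appendix A they are determined by the trap and the initial state.

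We will often use the following observation. Suppose a solution $\psi$ of (\ref{SE}) is smooth on a closed box, vanishes on its walls, and has no zeros inside. Then $\rho=|\psi|^{2}$ and $p=\mathrm{Im}(\nabla\psi/\psi)$ form a regular flow, and $S$ is single-valued. In this situation $\psi$ is only a convenient way of writing down a solution of (\ref{HJM}).

\subsection{Hypotheses}

Equations (\ref{HJM}) say neither which states occur nor what happens at nodes. By a \emph{completion} of NYSM we mean any theory that specifies which systems can be prepared, and assigns probabilities to experiments built from potentials and position measurements, subject to the three hypotheses below. A preparation may succeed only with some positive probability, provided its success is known. A completion may contain further variables, and it need not describe every system by a state.

\begin{enumerate}
\item \emph{Node-free dynamics.} Any trap can be applied. If a regular flow in that trap starts from the state of the system, the system follows that flow. Further particles can be adjoined, each independently in the ground state of a box.

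\item \emph{Filtering.} Let $f:\R^{n}\to[0,1]$ be Lipschitz, and smooth where it is positive. There is an unsharp position measurement that succeeds with probability $\int f^{2}\rho$. On success, it replaces $\rho$ by the normalized density $f^{2}\rho$ and leaves $p$ unchanged.

\item \emph{Detection.} Any set of particles can be detected at a chosen time. Their positions are distributed according to the marginal of $\rho$. The other particles are left in the conditional state, obtained by inserting the observed positions in $\rho$ and $p$ and normalizing $\rho$.
\end{enumerate}

Hypotheses 2 and 3 are Bayesian conditioning without a momentum kick. They are the usual rule of effective collapse for position measurements \cite{BGS,DB}, written in the variables $\rho$ and $p$.

\subsection{Signalling}

Consider a preparable state in which, from time $0$ on, each particle sits in its own static trap and there are no interactions. Alice, Bob and Charlie hold particles 1, 2 and 3. Each chooses a detection time from a finite list and records the sign of the first coordinate of his or her particle. A completion assigns probabilities
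\[
P(a,b,c\,|\,t_{1},t_{2},t_{3}),\qquad a,b,c\in\{\pm1\}.
\]
The \emph{signalling strength} $\Delta$ of the experiment is the largest total variation distance by which the joint distribution of two observers' outcomes changes when only the third observer's choice is changed. A completion is \emph{non-signalling} if $\Delta=0$ in every such experiment.

\begin{theorem}
Suppose a completion of NYSM admits a preparable state, of any number of particles, whose circulation along some loop is not in $h\Z$. Then it admits an experiment with $\Delta>0.03$. Consequently, every preparable state of a non-signalling completion satisfies the quantization condition (\ref{quant}).
\end{theorem}

The theorem is sharp as regards the allowed circulations, because quantum mechanics is a non-signalling completion in which every multiple of $h$ occurs. To see this, note that $\Theta$ is closed, so a regular flow with quantized initial state has quantized periods throughout. It therefore defines a single-valued solution of (\ref{SE}) vanishing at the walls, which is Hypothesis 1. Hypothesis 2 is the measurement with Kraus operators $f$ and $\sqrt{1-f^{2}}$, and Hypothesis 3 is the projection rule.

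\section{Transporting Circulation Between Particles}

We first show that a single loop with circulation $\Gamma$ allows us to prepare a large family of states. Adjoining particles if necessary, we take $N\ge3$. Let $x,y,z$ be the first coordinates of particles 1, 2, 3, each measured from an origin in its own laboratory. Let $(r,\varphi)$ be polar coordinates in the $(x,z)$-plane, and put
\[
\theta_{\Gamma}=\frac{\Gamma}{2\pi}\,d\varphi\qquad\text{on }\{r>0\}\subset\R^{n}.
\]
Let $M\subset\R^{n}$ be compact and $\theta$ a closed one-form near $M$. Call $(M,\theta)$ \emph{attainable} if some preparable state has $M\subset\Omega$ and $p=\theta$ near $M$.

\begin{lemma}\label{prep}
Suppose a preparable state has a loop with circulation $\Gamma$. Then $(M,\theta_{\Gamma}+dG)$ is attainable for every compact $M\subset\{r>0\}$ and every function $G$ that is smooth near $M$.
\end{lemma}

\begin{proof}
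We establish two rules and then apply them.

\emph{Transport.} Let $\Theta=p_{t}-E\,dt$ be any smooth closed one-form on a relatively open subset of $\R^{n}\times[0,T]$. Suppose the flow $\Phi_{t}$ of the vector field $p_{t}$ is defined on $M$ up to time $T$. If $(M,p_{0})$ is attainable, then so is $(\Phi_{T}M,p_{T})$.

To prove this, choose a smooth function $Y$ with regular value $0$ such that $D_{0}=\{Y>0\}$ is a small neighbourhood of $M$. We take it so small that its compact closure lies in the open subset of $\Omega$ where $p=p_{0}$ and the flow exists up to time $T$. Filter with $f=e^{-1/Y}$ on $D_{0}$ and $f=0$ elsewhere. Let $\rho_{t}$ be the push-forward of the filtered density by $\Phi_{t}$, and define on $D_{t}=\Phi_{t}D_{0}$
\[
V=E-\frac{|p_{t}|^{2}}{2}+\frac{\nabla^{2}\sqrt{\rho_{t}}}{2\sqrt{\rho_{t}}}.
\]
The continuity equation holds by construction, and the second HJM equation holds because $\Theta$ is closed. The extension of $\sqrt{\rho_{t}}$ by zero is smooth and $p_{t}$ is bounded, so the flow is regular and Hypothesis 1 applies. The potential is confining: it tends to $+\infty$ at the walls like the inverse fourth power of the distance.

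\emph{Phase imprinting.} If $(M,\theta)$ is attainable, then so is $(M,\theta+dG)$.

Indeed, $(M',\theta)$ is attainable for a small compact neighbourhood $M'$ of $M$, near which $G$ is smooth. Apply the transport rule to $M'$ with $\Theta=\theta+d(tG/T)$. The velocity $\theta+(t/T)\nabla G$ is bounded independently of $T$. For small $T$ the flow therefore exists on $M'$, and $\Phi_{T}M'\supset M$.

\emph{Moving the loop.} A small perturbation inside $\Omega$ turns the given loop into a smooth embedded loop $\gamma_{0}$, without changing $\Gamma$. Since $n\ge4$, general position gives a smooth family of embeddings $\gamma_{t}:\R/2\pi\Z\to\R^{n}$, $0\le t\le1$, ending at the unit circle of the $(x,z)$-plane parametrized by $\varphi$. For $q$ near $\gamma_{t}$, let $\lambda(q,t)$ be the parameter of the nearest point of $\gamma_{t}$. Set
\[
\Theta=\frac{\Gamma}{2\pi}\,d\lambda+dG_{1},\qquad
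G_{1}(q,t)=\big(q-\gamma_{t}(\lambda)\big)\cdot(\partial_{t}\gamma_{t})(\lambda),
\]
where $d$ is the space-time differential. On the curve, $\nabla\lambda$ is tangential and $\nabla G_{1}$ is the normal component of $\partial_{t}\gamma_{t}$. Hence the flow of $p_{t}$ carries the curve $\gamma_{0}$ onto the curve $\gamma_{t}$.

On a tube around $\gamma_{0}$, the form $p_{0}$ has the same period as the given momentum field, so the two differ by an exact form. Likewise $p_{1}-\theta_{\Gamma}$ is exact near $\gamma_{1}$. Imprinting, transporting and imprinting again, we find that $(\gamma_{1},\theta_{\Gamma})$ is attainable.

\emph{Inflating the tube.} Let $\zeta$ denote the $n-2$ coordinates other than $x,z$, and let $M_{\delta}=\{(\log r)^{2}+|\zeta|^{2}\le\delta^{2}\}$. By the previous step, $(M_{\delta},\theta_{\Gamma})$ is attainable for small $\delta$. Imprint
\[
G_{2}=\tfrac{1}{4}r^{2}(2\log r-1)+\tfrac{1}{2}|\zeta|^{2},
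\]
and transport with the static form $\Theta=\theta_{\Gamma}+dG_{2}$. Its flow rotates $\varphi$ and multiplies $(\log r,\zeta)$ by $e^{t}$, so it maps $M_{\delta}$ onto $M_{\delta e^{t}}$. For large $t$ this set contains $M$. A last imprinting replaces $G_{2}$ by $G$.
\end{proof}

\section{Node-Free Flows in Double Wells}

\subsection{A family of double wells}

We need wells with two explicit, nearly degenerate levels. We construct the potential from the ratio of the two eigenfunctions, a method used in \cite{Tkachuk,DZ}. Fix $\alpha>0$ with $\sin2\alpha\neq0$. For $x\in[-\ell,\ell]$ with $\ell$ large, write
\[
\varepsilon=e^{-2\ell},\qquad\omega=\frac{\varepsilon}{\sin2\alpha},\qquad s=\ell-|x|.
\]
Thus $s$ is the distance to the nearer wall. Constants, including those implied by $\asymp$, may depend on $\alpha$ but not on $\ell$. Throughout, $o(1)$ refers to $\ell\to\infty$ with all other parameters fixed.

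\begin{lemma}\label{wells}
There are smooth functions $R,U,\vartheta$ on $[-\ell,\ell]$, with $R$ and $U$ even and $\vartheta$ odd and strictly increasing from $-\alpha$ to $\alpha$, that have the following properties.
\begin{enumerate}
\item[(i)] With $H=-\frac{1}{2}\partial_{x}^{2}+U$, the functions $u=R\cos\vartheta$ and $v=R\sin\vartheta$ satisfy $Hu=0$ and $Hv=\omega v$.
\item[(ii)] $R\asymp\min(s,1)e^{-s}$, and $U$, $R'$, $R''$ are bounded uniformly in $\ell$.
\item[(iii)] For $|x|\ge x_{0}$ we have $\vartheta=\sgn(x)\,[\alpha-\varepsilon F(s)]$, where $x_{0}$ and the smooth function $F$ do not depend on $\ell$.
\item[(iv)] Near each wall, $R$ extends to a smooth odd function of $s$, and $\vartheta$ and $U$ extend to smooth even functions of $s$.
\end{enumerate}
\end{lemma}

The proof is in Appendix B. Let $\mu$ be the probability measure proportional to $R^{2}dx$. By (ii) and (iii),
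\begin{equation}\label{conc}
\mu\{s\ge\sigma\}\le Ce^{-2\sigma}\quad(\sigma\ge0),\qquad
\vartheta-\alpha\sgn x\to0\ \text{ in $\mu$-probability as }\ell\to\infty.
\end{equation}
So the particle is concentrated near the two walls, and $\vartheta$ varies appreciably only in a region of small probability.

\subsection{One particle: reading out a phase difference}

We now make the phase exactly constant near the walls. Fix $\sigma\ge2$ and a smooth function $\chi(s)$ equal to $0$ for $s\le\sigma$ and to $1$ for $s\ge\sigma+1$. For $\ell>x_{0}+\sigma+1$, define
\[
\beta=\vartheta\quad\text{for }s\ge\sigma+1,\qquad
\beta=\sgn(x)\,[\alpha-\varepsilon\chi(s)F(s)]\quad\text{for }|x|\ge x_{0}.
\]
The two definitions agree where both apply, and $\beta=\alpha\sgn x$ for $s\le\sigma$.

\begin{lemma}\label{one}
Fix $\tau\in(0,\pi/2)$ and let $T=\tau/|\omega|$. For large $\ell$, each of the two states $\rho\propto R^{2}$, $p=\pm\beta'dx$ starts a regular flow on $[0,T]$ in the well $U$. At time $T$,
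\begin{equation}\label{readout}
\langle\sgn x\rangle=\pm|\sin2\alpha|\sin\tau+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_{\pm}$ solve $i\partial_{t}\psi=H\psi$ with Dirichlet conditions and initial values $Re^{\pm i\beta}$. By Lemma \ref{wells}(i),
\[
\psi_{\pm}=R\big(\cos\vartheta\pm ie^{-i\omega t}\sin\vartheta\big)+m_{\pm},\qquad
m_{\pm}(t)=e^{-itH}\big[R(e^{\pm i\beta}-e^{\pm i\vartheta})\big].
\]
The function $m_{\pm}(0)$ is supported in $s\le\sigma+1$. By (ii) and (iii), its $H^{2}$ norm is at most $C_{\sigma}\varepsilon$. By (iv), it is odd about each wall while $U$ is even, so it lies in the domain of every power of $H$. Hence $\psi_{\pm}$ is smooth up to the walls.

The $L^{2}$ norms of $m_{\pm}$ and $Hm_{\pm}$ are conserved, and $U$ is uniformly bounded. Therefore $\|m_{\pm}\|_{2}+\|m_{\pm}''\|_{2}\le C_{\sigma}\varepsilon$ at all times. The Sobolev inequality on unit subintervals gives $|m_{\pm}|+|m_{\pm}'|\le C_{\sigma}\varepsilon$. Since $m_{\pm}$ vanishes at the walls and $e^{-s}\ge\sqrt{\varepsilon}$, property (ii) yields
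\[
|m_{\pm}|\le C_{\sigma}\varepsilon\min(s,1)\le C_{\sigma}'\sqrt{\varepsilon}\,R.
\]
It follows that, uniformly in $x$ and $t$,
\begin{equation}\label{dens}
|\psi_{\pm}|^{2}=R^{2}\big[1\pm\sin2\vartheta\,\sin\omega t+O_{\sigma}(\sqrt{\varepsilon})\big].
\end{equation}
For $0\le t\le T$ the bracket is at least $1-\sin\tau-o(1)$. So for large $\ell$ there are no nodes, and the flow is regular. Finally, $\sin\omega T=\sgn(\sin2\alpha)\sin\tau$, and $\int\sgn x\,\sin2\vartheta\,d\mu\to\sin2\alpha$ by (\ref{conc}). Inserting these in (\ref{dens}) gives (\ref{readout}).
\end{proof}

The total phase changes across the well in the two states differ by $4\alpha$. The lemma distinguishes the states whenever $4\alpha\notin2\pi\Z$, however large $\alpha$ is. This is how the period $h$ enters the argument.

\subsection{Two particles: Bell correlations}

Take $\alpha=\pi/4$, so that $\omega=\varepsilon$, and mark the objects belonging to this well with a subscript $0$. Place two particles in separate copies of the well, with $p=0$ and density proportional to the square of
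\begin{equation}\label{bell}
\Psi(x,y)=u_{0}(x)u_{0}(y)+v_{0}(x)v_{0}(y)=R_{0}(x)R_{0}(y)\cos\big[\vartheta_{0}(x)-\vartheta_{0}(y)\big].
\end{equation}
The detection times will serve as the settings of a Bell test, as in \cite{CM,KW}.

\begin{lemma}\label{two}
Let the particles be detected at times $t_{1},t_{2}\ge0$, and let $a=\sgn x$ and $b=\sgn y$. In every completion,
\begin{equation}\label{cos}
\langle ab\rangle=(1+o(1))\cos\big[\varepsilon(t_{1}+t_{2})\big].
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take $t_{1}\le t_{2}$. Inside the well $|\vartheta_{0}|<\pi/4$, so $|v_{0}|<u_{0}$. Hence
\[
u_{0}(x)u_{0}(y)+e^{-2i\varepsilon t}v_{0}(x)v_{0}(y)
\]
never vanishes inside the square, and it defines a regular flow. At time $t_{1}$ the first particle is detected at some $x$. By Hypothesis 3, the second particle then starts from this function of $y$. Its flow multiplies the second term by a further factor $e^{-i\varepsilon(t-t_{1})}$, and is again regular. So the joint density of the two detected positions is proportional to
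\[
\big|u_{0}(x)u_{0}(y)+e^{-i\varepsilon(t_{1}+t_{2})}v_{0}(x)v_{0}(y)\big|^{2}.
\]
Since $u_{0}$ is even and $v_{0}$ is odd,
\[
\langle ab\rangle=\frac{2\left(\int\sgn x\,\cos\vartheta_{0}\sin\vartheta_{0}\,d\mu_{0}\right)^{2}}
{\left(\int\cos^{2}\vartheta_{0}\,d\mu_{0}\right)^{2}+\left(\int\sin^{2}\vartheta_{0}\,d\mu_{0}\right)^{2}}\,
\cos\big[\varepsilon(t_{1}+t_{2})\big].
\]
By (\ref{conc}), each of the three integrals tends to $1/2$.
\end{proof}

Let $\nu$ be the probability measure proportional to $\Psi^{2}dx\,dy$. The denominator above is at least $1/2$, so (\ref{bell}) also gives
\begin{equation}\label{nu}
\nu\le2\,\mu_{0}\otimes\mu_{0}.
\end{equation}

\section{Quantization From No-Signalling}

\subsection{The three-particle state}

We now prove the theorem. Suppose a preparable state has a loop with $\Gamma/2\pi\notin\Z$, and let $d\in(0,1/2]$ be the distance from $\Gamma/2\pi$ to $\Z$. Some multiple of $d$ lies in $[1/3,2/3]$. Traversing the loop that many times, in a suitable direction, we may assume
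\begin{equation}\label{gap}
\Gamma>0,\qquad|\sin(\Gamma/2)|\ge\sqrt{3}/2.
\end{equation}

Alice and Bob use the well $U_{0}$ of section 4.3. Charlie uses the well with $\alpha=\Gamma/4$ and the same $\ell$, for which we write $R,U,\beta,\mu,\omega$ without subscripts. Each remaining coordinate $\xi_{j}$ is confined to $(-\pi/2,\pi/2)$ in its ground state $\cos\xi_{j}$. These coordinates factor out of every flow and every detection that we compute.

Choose a smooth function $\kappa:\R^{2}\to[0,1]$ that vanishes exactly on the rectangle
\[
K=\{|x|\le\tfrac{1}{2},\ |z|\le\ell-\sigma+\tfrac{1}{2}\},
\]
and equals $1$ whenever $|x|\ge1$ or $|z|\ge\ell-\sigma+1$. On the product of the wells, define
\begin{equation}\label{state}
\sqrt{\rho_{*}}\propto\kappa(x,z)\,\Psi(x,y)\,R(z)\prod_{j}\cos\xi_{j},\qquad
p_{*}=\sgn(x)\,\beta'(z)\,dz,
\end{equation}
and set $\rho_{*}=0$ elsewhere.

This state is preparable. Extend $\beta'$ by zero to the whole line. Then $p_{*}$ is smooth and closed away from the slit $\{x=0,\ |z|\le\ell-\sigma\}$. The slit lies in the interior of $K$, so it is disjoint from the compact support $M$ of $\rho_{*}$. The period of $p_{*}$ around the slit is
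\[
2\,[\beta(\ell)-\beta(-\ell)]=4\alpha=\Gamma.
\]
Hence $p_{*}-\theta_{\Gamma}$ is exact on the complement of the slit, and $(M,p_{*})$ is attainable by Lemma \ref{prep}. The density $\rho$ of the state so obtained is smooth and positive near $M$. Filtering with a small constant multiple of $\sqrt{\rho_{*}/\rho}$ produces (\ref{state}).

At time $0$ all interactions are switched off, leaving the potential $U_{0}(x)+U_{0}(y)+U(z)$ in the product of the wells. The state (\ref{state}) has a hole, so Hypothesis 1 says nothing about how it evolves. The completion may prescribe anything at all for this evolution.

By (\ref{conc}) and (\ref{nu}), $\nu\{|x|<1\}=o(1)$. Since $\kappa=1$ for $|x|\ge1$, the initial distribution of $(x,y,z)$ is within $o(1)$ of $\nu\otimes\mu$ in total variation.

\subsection{Correlations fixed by the hypotheses}

Let Alice choose between $t_{1}=0$ and $t_{1}=\pi/2\varepsilon$, labelled $j=0,1$. Let Bob choose among $t_{2}=0,\ 7\pi/4\varepsilon,\ 5\pi/4\varepsilon$, labelled $k=0,1,2$. Let Charlie choose between $t_{3}=0$ and $t_{3}=T=\tau/|\omega|$. We write $\langle\cdot\rangle_{jk}^{0}$ and $\langle\cdot\rangle_{jk}^{T}$ for the corresponding expectations.

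Suppose first that Charlie detects his particle at time $0$. By (\ref{conc}), he finds $|z|\ge\ell-\sigma+1$ except with probability at most $Ce^{-2\sigma}+o(1)$. For such $z$ we have $\kappa=1$, and $p_{*}$ has no components along $x$ or $y$. So the conditional state of particles 1 and 2 is exactly (\ref{bell}), and Lemma \ref{two} applies. The other values of $z$ change each correlation by at most twice their probability, whatever the completion does with them. Thus the Clauser-Horne-Shimony-Holt (CHSH) combination \cite{CHSH} satisfies
\begin{equation}\label{B}
\mathcal{B}:=\langle ab\rangle_{01}^{0}+\langle ab\rangle_{11}^{0}+\langle ab\rangle_{12}^{0}-\langle ab\rangle_{02}^{0}
\ \ge\ 2\sqrt{2}-Ce^{-2\sigma}-o(1).
\end{equation}

Suppose next that Alice and Bob both detect at time $0$, while Charlie waits until $T$. With probability $1-o(1)$, Alice finds $|x|\ge1$. The conditional state of particle 3 then has density proportional to $R^{2}$ and momentum field $a\,\beta'dz$. By Lemma \ref{one} and (\ref{gap}),
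\begin{equation}\label{ac}
\langle ac\rangle_{00}^{T}=|\sin(\Gamma/2)|\sin\tau+o(1)\ \ge\ \frac{\sqrt{3}}{2}\sin\tau-o(1).
\end{equation}

\subsection{The signal}

It remains to apply a monogamy relation for non-signalling correlations \cite{BKP,Augusiak}. We include its short proof, keeping track of $\Delta$ in the manner of \cite{Klobus}. For $a,b,c\in\{\pm1\}$, each of the three expressions $ab+ac-bc$, $ab+bc-ac$ and $-ab+ac+bc$ is at most $1$. Therefore
\begin{equation}\label{sum}
\langle ab+ac-bc\rangle_{01}^{T}+\langle ab+bc-ac\rangle_{11}^{T}
+\langle ab+ac-bc\rangle_{12}^{T}+\langle-ab+ac+bc\rangle_{02}^{T}\le4.
\end{equation}
The correlation between two observers changes by at most $2\Delta$ when the third observer's choice changes. The terms of (\ref{sum}) containing $ab$ thus add up to at least $\mathcal{B}-8\Delta$. The others satisfy
\begin{gather*}
\langle bc\rangle_{11}^{T}-\langle bc\rangle_{01}^{T}\ge-2\Delta,\qquad
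\langle bc\rangle_{02}^{T}-\langle bc\rangle_{12}^{T}\ge-2\Delta,\qquad
\langle ac\rangle_{12}^{T}-\langle ac\rangle_{11}^{T}\ge-2\Delta,\\
\langle ac\rangle_{01}^{T}+\langle ac\rangle_{02}^{T}\ge2\langle ac\rangle_{00}^{T}-4\Delta.
\end{gather*}
Combining these bounds with (\ref{B}) and (\ref{ac}) gives
\[
18\Delta\ \ge\ \mathcal{B}+2\langle ac\rangle_{00}^{T}-4
\ \ge\ 2\sqrt{2}+\sqrt{3}\sin\tau-4-Ce^{-2\sigma}-o(1).
\]
Now $2\sqrt{2}+\sqrt{3}-4>0.56$. Choose $\tau$ close to $\pi/2$, then $\sigma$ large, then $\ell$ large. The right-hand side exceeds $0.54$, so $\Delta>0.03$. This proves the theorem. \qed

\subsection{Recovering the Schr\"odinger equation}

The theorem concerns loops at a fixed time. It also yields quantization along space-time loops, and hence the Schr\"odinger equation. We now allow vector potentials again.

\begin{corollary}
In a non-signalling completion, let $(\Omega_{t},\rho_{t},p_{t})$ be preparable states for $t$ in an open interval $J$, with each $\Omega_{t}$ connected. Suppose that $W=\{(q,t):q\in\Omega_{t}\}$ is open, and that $\rho,p,V,\mathbf{A}$ are smooth and satisfy (\ref{HJM}) on $W$. Then there is a single-valued solution $\psi$ of (\ref{SE}) on $W$ with $|\psi|^{2}=\rho$ and $\mathrm{Im}(\nabla\psi/\psi)=p$. It is unique up to a constant phase.

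Suppose in addition that, on each compact subset of $\R^{n}\times J$, the functions $\rho$ and $\mathbf{A}$ are bounded, $V$ and $\rho|p|^{2}+|\nabla\sqrt{\rho}|^{2}$ are integrable, and the $\delta$-neighbourhood of the complement of $W$ has volume $O(\delta^{2})$. Then $\psi$ solves (\ref{SE}) weakly on all of $\R^{n}\times J$.
\end{corollary}

\begin{proof}
Given $t_{0}\in J$, choose $q_{0}$ and an open interval $J_{0}\ni t_{0}$ with $\{q_{0}\}\times J_{0}\subset W$. For $t\in J_{0}$, define $S(q,t)$ by integrating $\Theta$ from $(q_{0},t_{0})$ to $(q_{0},t)$, and then along a path in $\Omega_{t}$ to $q$. By the theorem, $e^{iS}$ does not depend on the path. A given path remains in $W$ at nearby times, so Stokes' theorem gives $dS=\Theta$ locally.

The part of $W$ over any subinterval of $J$ is connected, because its time slices are connected and the projection to $J$ is open. Two of these constructions therefore differ by a constant phase on their overlap. Adjusting the constants successively along $J$ gives a single-valued $\psi=\sqrt{\rho}\,e^{iS}$ on $W$, and the same connectedness gives uniqueness.

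For the second part, let $\eta_{\delta}$ be a Lipschitz cutoff that vanishes within distance $\delta$ of the complement of $W$, equals $1$ beyond distance $2\delta$, and has space-time gradient $O(1/\delta)$. This gradient is locally bounded in $L^{2}$ and is supported on sets whose volume tends to zero. So it tends weakly to zero in $L^{2}_{\mathrm{loc}}$. Both $\psi$ and its classical gradient are locally square integrable. Multiply any test function by $\eta_{\delta}$ and let $\delta\to0$. All terms containing derivatives of $\eta_{\delta}$ disappear. This shows first that the classical gradient of $\psi$ is its distributional gradient, and then that the weak form of (\ref{SE}) holds across the complement of $W$.
\end{proof}

The volume condition holds for smooth moving vortex sets of codimension two, and for the collision sets of Coulomb systems.

\section{Plausibility of the Hypotheses}

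Do the hypotheses conceal the quantization condition? They do not. Hypotheses 1--3 treat all values of the circulation alike, and section 3 uses them for arbitrary real $\Gamma$. By Appendix A they never prescribe two different evolutions, whichever states are declared preparable. The flows that generate the correlations in section 4 are node-free flows in boxes, with single-valued $S$. In particular, Lemma \ref{two} shows that the HJM equations, with conditioning, reach CHSH values arbitrarily close to $2\sqrt{2}$ without any use of (\ref{quant}). This answers the CHSH version of a question raised in a footnote to section 3 of \cite{ZSM2}.

Is the signal superluminal? The detection times and the sizes of the wells do not depend on where the laboratories are. Place them at the corners of an equilateral triangle of side $L$. Any two observers can compare records at the midpoint of their side, a distance $L/2$ from each, while the third observer is a distance $\sqrt{3}L/2$ from that point. For large $L$ the comparison is completed before light from the third observer can arrive, and many copies of the experiment make the message reliable. So the weaker relativistic constraints that apply in some other geometries \cite{HR} offer no escape.

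Why does the Aharonov-Bohm effect not give a counterexample? A solenoid changes the circulation of the kinetic momentum $p-\mathbf{A}$, and stays behind when the particle is moved away. The circulation of $p$ belongs to the state and travels with it. Lemma \ref{prep} exploits this to move it into a plane shared by two particles. The lemma also uses the simple connectivity of $\R^{3N}$, and we make no claim about non-contractible loops in other configuration spaces.

What is idealized? We treat the particles as spinless and distinguishable, and we use ideal position measurements. During the preparation we allow arbitrary many-body potentials and filters, including ones that couple the distant laboratories. We give no lower bound on the probability that the preparation succeeds. These are the usual idealizations of an in-principle signalling argument, but a theory could evade the theorem by denying one of them. No-signalling is also a principle rather than a mechanism, and the theorem does not say how an underlying ether would enforce it.

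Finally, Wallstrom raised a second problem \cite{Wallstrom2}: when nodes disconnect configuration space, the HJM equations do not fix the relative phases of the pieces. Our theorem holds for such states, but it does not determine those phases. This is the reason for the connectedness assumption in the corollary.

\section{Comparison to Other Answers}

Derakhshani \cite{ZSM1,ZSM2} obtains (\ref{quant}) from a spectrum of ether modes, an oscillation of each particle at its Compton frequency, and the requirement that the joint phase of these oscillations be well defined on configuration space. The last requirement is close in content to (\ref{quant}) itself, and a physical model of the ether is left to future work. Our derivation uses none of these ingredients, and attaches no angular meaning to $S$. It does not conflict with ZSM. It shows that any underlying model satisfying Hypotheses 1--3 must either reproduce (\ref{quant}) or signal. Bartolomeo and Caticha \cite{BC} likewise interpret part of the phase as an angle, and the same comparison applies.

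Schmelzer \cite{Schmelzer} postulates $0<\nabla^{2}\rho<\infty$ at almost all nodes, and obtains circulation $\pm h$ around nodes in general position. Hushwater \cite{Hushwater} argues that multi-valued solutions are spurious as local solutions of the Schr\"odinger equation. Both approaches depend on behaviour at the nodes, and Schmelzer's excludes multiple zeros. Our theorem uses only a neighbourhood of the loop. It allows zeros of every order, and it applies to rough nodal sets and to open regions of vacuum. For instance, it excludes a state supported in a solid torus with non-quantized circulation, even when $\sqrt{\rho}$ and $\sqrt{\rho}\,p$ are $C^{\infty}$ on all of $\R^{n}$. No differentiability requirement on the state could do this.

Khesin and Modin \cite{KM} consider smooth wave functions with noncritical zeros. They show that the quantization condition singles out those coadjoint orbits that lie in the image of the Madelung momentum map. This gives a geometric characterization of the quantized states. Our theorem supplies a physical reason to discard the others, with no genericity assumption. For the mathematical background see also Reddiger and Poirier \cite{RP}.

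Smolin \cite{Smolin} proposes to keep non-quantized states and represent them by discontinuous wave functions. By our theorem, a many-particle theory that keeps such states must either signal or abandon one of Hypotheses 1--3. Fritsche and Haugk \cite{FH} argue from the normalizability of superpositions. We do not assume that non-quantized states can be superposed, or that they evolve linearly.

The use of no-signalling to constrain modifications of quantum mechanics goes back to Gisin \cite{Gisin}; see also \cite{SBG}. Those arguments take Hilbert space and the quantum measurement rules as given, and derive linearity of the dynamics. Here the existence of a wave function is what has to be shown. Our strategy of fixing some marginals, and showing that no non-signalling distribution extends them, resembles that of Bancal et al.\ \cite{Bancal} for hidden influences of finite speed. The monogamy relation of section 5.3 is known. To our knowledge, the connection between circulation and signalling, and the constructions that establish it, are new.

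\section{Conclusion}

We have shown that the quantization condition of many-particle stochastic mechanics follows from its node-free dynamics, the conditioning rule for position measurements, and no-signalling. A completion of NYSM either has exactly quantized circulation in all its preparable states, or permits signals of strength greater than $0.03$. There is no intermediate case in which a small violation of quantization leads only to small signals. Within these hypotheses, condition (\ref{quant}) is therefore neither an independent postulate nor a fine-tuning of initial data.

\appendix

\section{Uniqueness of Regular Flows}

Let $(\rho,p)$ and $(\rho',p')$ be regular flows in the same trap with the same initial state. Write $\mathcal{D}=\{(q,t):q\in D_{t}\}$. The form $\Theta'-\Theta$ is closed on $\mathcal{D}$, and its restriction to $D_{0}$ vanishes. Since $\mathcal{D}$ deformation retracts onto $D_{0}$, we have $\Theta'-\Theta=dG$ for a function $G$ vanishing at $t=0$.

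For any local primitive $S$ of $\Theta$, the function
\[
w=\sqrt{\rho'}\,e^{i(S+G)}-\sqrt{\rho}\,e^{iS}
\]
solves (\ref{SE}). Changing the primitive multiplies $w$ by a constant phase. Hence $|w|^{2}$ and $\mathrm{Im}(\bar{w}\nabla w)$ are defined on all of $\mathcal{D}$, whatever the circulations, and
\[
\partial_{t}|w|^{2}+\nabla\cdot\mathrm{Im}(\bar{w}\nabla w)=0.
\]
Let $d$ be the distance in $\R^{n}\times[0,T]$ to the complement of $\mathcal{D}$. Regularity gives $|w|\le Cd$ and $|\nabla w|\le C$. Test the last equation with $\eta_{\delta}=\min\{1,(d/\delta-1)_{+}\}$. Since $w=0$ initially, we obtain for every $t$ and every $\delta\le1$
\[
\int\eta_{\delta}|w|^{2}(q,t)\,dq\le C\,\mathrm{vol}\{\delta<d<2\delta\}.
\]
The right-hand side tends to zero with $\delta$, because $\mathcal{D}$ is bounded. Thus $w=0$, and the two flows coincide.

\section{Proof of Lemma \ref{wells}}

Fix a smooth function $F$ on $[0,\infty)$ with $F'>0$ for $s>0$, such that
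\[
F(s)=s^{2}/6\quad(s\le\tfrac{1}{2}),\qquad F(s)=e^{2s}\quad(s\ge1).
\]
Fix $x_{0}\ge1$ with $e^{-2x_{0}}<\alpha$. Fix also a smooth odd function $g$ with $g'>0$ and $g(x)=\alpha-e^{-2x}$ for $x\ge x_{0}$. For $\ell>x_{0}+1$, define
\[
\vartheta=g\quad\text{for }|x|\le\ell-1,\qquad
\vartheta=\sgn(x)\,[\alpha-\varepsilon F(s)]\quad\text{for }|x|\ge x_{0}.
\]
The definitions agree on the overlap, since $\varepsilon e^{2s}=e^{-2|x|}$. This gives (iii), and $\vartheta'$ is positive inside the interval and uniformly bounded. Next set
\begin{equation}\label{inv}
w(x)=\exp\left(-\omega\int_{0}^{x}\frac{\sin2\vartheta}{\vartheta'}\,dx'\right),\qquad
R^{2}=\frac{\varepsilon w}{\vartheta'},\qquad
U=\frac{R''}{2R}-\frac{\vartheta'^{2}}{2}+\omega\sin^{2}\vartheta,
\end{equation}
with $R>0$ inside the interval. These functions are even, and $(R^{2}\vartheta')'=-\omega R^{2}\sin2\vartheta$. Consequently
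\begin{align*}
H(Re^{i\vartheta})
&=\left[UR-\frac{R''-R\vartheta'^{2}}{2}-\frac{i(R^{2}\vartheta')'}{2R}\right]e^{i\vartheta}\\
&=\omega R\sin\vartheta\,(\sin\vartheta+i\cos\vartheta)\,e^{i\vartheta}
=i\omega R\sin\vartheta.
\end{align*}
The real and imaginary parts of this identity give (i).

We verify (ii) and (iv) region by region. On $|x|\le x_{0}$, the function $\vartheta=g$ is fixed, and $\log w$ is $O(\varepsilon)$ together with its derivatives. Hence $R^{2}\asymp\varepsilon\asymp e^{-2s}$, and $R''/R$ is bounded. On $|x|\ge x_{0}$ we have $\vartheta'=\varepsilon F'(s)$, so (\ref{inv}) becomes
\begin{equation}\label{ws}
R^{2}=\frac{w}{F'(s)},\qquad
\frac{d\log w}{ds}=\frac{\sin(2\alpha-2\varepsilon F(s))}{F'(s)\sin2\alpha}.
\end{equation}

For $\frac{1}{2}\le s\le\ell-x_{0}$, the quantities $\varepsilon F$ and $\varepsilon F'$ are bounded, $F'\asymp e^{2s}$, and $F''/F'$ and $F'''/F'$ are bounded. The right-hand side of the second equation in (\ref{ws}) and its derivative are therefore $O(e^{-2s})$. It follows that $w\asymp1$, that $R\asymp e^{-s}$, and that $R''/R$ is bounded.

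For $s\le\frac{1}{2}$ we have $F'=s/3$. The same right-hand side then equals $3/s$ plus a smooth odd function of $s$ whose derivatives are $O(\varepsilon)$. Hence $w=s^{3}e^{k(s)}$, where $k$ is smooth, even and uniformly bounded in $C^{2}$. This gives
\[
R=\sqrt{3}\,s\,e^{k/2},\qquad
\frac{R''}{R}=\frac{k'}{s}+\frac{k''}{2}+\frac{k'^{2}}{4}.
\]
So $R\asymp s$ is smooth and odd in $s$, and $R''/R$ is smooth, even and uniformly bounded. Since $\vartheta$ is even in $s$ in this region, so is $U$, which proves (iv).

We have shown that $R''/R$ is uniformly bounded on the whole interval. Hence so are $U$ and $R''$, and by interpolation so is $R'$. This proves (ii). \qed

\end{document}
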